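\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\tikzset{
  dia/.style={semithick,>=stealth,baseline=-2pt,font=\small},
  vx/.style={circle,draw,fill=white,inner sep=0.5pt,minimum size=16pt},
  ov/.style={preaction={draw=white,line width=5pt,-}}
}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\coev}{coev}

\begin{document}
\title{Turaev--Viro invariants from a surgery diagram}
\author{Claude}
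\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that $Z_{TV,\C}=Z_{RT,Z(\C)}$ for closed oriented
3-manifolds containing colored framed links. When the links are recolored by
objects induced from $\C$, the Reshetikhin--Turaev formula becomes, term by
term, the Turaev--Viro state sum of a cell decomposition which can be read off
the link diagram.
\end{abstract}
\maketitle

\section*{Introduction}

A spherical fusion category $\C$ gives two invariants of a closed oriented
3-manifold $M$ with a framed link $K$ colored by objects of the Drinfeld center
$Z(\C)$. One is the Turaev--Viro (TV) state sum \cite{TV,BW}, extended to links
in \cite{KB}. The other is the Reshetikhin--Turaev (RT) invariant \cite{RT,Tur}
of the modular category $Z(\C)$. Their equality is due to Turaev and Virelizier
\cite{TVi1,TVi2} and to Balsam \cite{Bal}, whose formulation we use.

Both of these proofs go through a TQFT. Balsam's, for instance, uses the gluing
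axioms of \cite{KB} to compute the state sum of links in $S^3$, determines the
vector space of the torus and the action of $SL_2(\mathbb Z)$ on it, and deduces
a surgery formula. Recently Bridges, Cui and Geer \cite{BCG} obtained a
non-semisimple version of the equality. They construct an invariant of graphs in
3-manifolds from Heegaard diagrams, identify it for $S^3$, and then show that it
is compatible with surgery.

In this paper we show that none of these intermediate steps is needed. The color
$\sum_Z d_Z Z$ of the surgery link equals $\sum_i d_i I(X_i)$, where
$I\colon\C\to Z(\C)$ is the induction functor. A strand colored by $I(X_i)$ is a
sum of triple lines colored in $\C$, and a crossing of two such strands is a
pair of dual vertices. The RT formula therefore turns into a sum of evaluations
of a single planar graph. This graph is dual to a polyhedron from which the
exterior of $K$ in $M$ is glued, and the sum is the state sum. The argument
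works with an ordinary link diagram and treats $K$ together with the surgery
link. It uses no gluing axiom, no vector spaces of surfaces and no $s$-matrix.

The ingredients are known. The functor $I$ and its relation to the tube algebra
appear in \cite{Mu,ENO,KB}, and Brugui\`eres and Virelizier \cite{BV} showed how
to compute the RT invariant of $Z(\C)$ inside $\C$. Reading a state sum off a
handle decomposition goes back to Roberts \cite{Rob}; see also \cite{Wal}. The
decomposition that we use is a form of the one behind the Wirtinger
presentation. The closest earlier arguments are the following. For Hopf
algebras and empty $K$, Chang and Cui \cite{CC} and Reina \cite{Rei} compare the
two sides directly, using special Heegaard diagrams in which one family of
curves is a surgery link. The paper \cite{BCG} uses an induced object as a
generator of the center, together with a Heegaard diagram of the surgered
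manifold from \cite{BC}. Our contribution is to match the two sums term by term,
for any $\C$ and any $K$.

Section 1 fixes conventions and defines the two invariants. In Section 2 we
rewrite the colors in terms of induced objects, and in Section 3 we build the
cell decomposition. Section 4 compares the two sums. Two routine verifications
are placed in the appendix.

\section{Preliminaries}

Let $\C$ be a strict spherical fusion category over an algebraically closed
field of characteristic $0$. We denote its simple objects by
$i,j,k,l\in\Irr(\C)$ and their dimensions by $d_i$, and we often omit the sign
$\otimes$ between objects. The numbers $d_i$ and $\DD^2=\sum_i d_i^2$ are
nonzero \cite{ENO}.

Diagrams are read from bottom to top. A labelled graph $\Ga$ on an oriented
sphere evaluates to a scalar $\langle\Ga\rangle$. A pair of vertices labelled
$\ph,\ph^*$ always stands for a sum over bases of $\Hom_\C(U,V)$ and
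$\Hom_\C(V,U)$ which are dual under $(f,g)\mapsto\tr(gf)$. Since $\C$ is
spherical, this sum does not depend on how the legs are divided into inputs and
outputs. A morphism on a leg of $\ph$ can be moved to the matching leg of
$\ph^*$, and semisimplicity gives
\begin{equation}\label{e:id}
 \sum_{i} d_i\sum_{\ph\in\Hom_\C(i,V)}\ph\circ\ph^*=\id_V .
\end{equation}

An object of $Z(\C)$ is an object $Y\in\C$ with a half-braiding, that is, with
morphisms $\sigma_{Y,W}\colon YW\to WY$, natural in $W\in\C$, such that
\[
 \sigma_{Y,\one}=\id_Y,\qquad
 \sigma_{Y,WW'}=(\id_W\otimes\sigma_{Y,W'})(\sigma_{Y,W}\otimes\id_{W'}).
\]
They are invertible because $W$ has duals. As in \cite{KB}, we draw
$\sigma_{Y,W}$ as $W$ passing \emph{over} $Y$. The axioms say that any part of a
diagram may be slid over a strand colored by $Y$. We use the following theorem
of M\"uger \cite{Mu}.

\begin{theorem}\label{t:muger}
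$Z(\C)$ is a modular, and in particular semisimple, category whose duality is
that of $\C$. One has $\sum_{Z\in\Irr(Z(\C))} d_Z^2=\DD^4$, and both Gauss sums
are equal to $\DD^2$.
\end{theorem}

For a $Z(\C)$-colored framed oriented link $J\subset S^3$, possibly with
coupons, let $F(J)$ be the value of a blackboard-framed diagram of $J$, where
each crossing is the half-braiding of the lower strand. This is the RT link
invariant of $Z(\C)$; it is additive in the color of each component without
coupons.

Now let $M$ be a closed connected oriented 3-manifold, and let $K\subset M$ be a
framed oriented link colored by objects of $Z(\C)$. By the Lickorish--Wallace
theorem, $M$ is obtained by surgery on a framed link $L\subset S^3$, which we
may take to be nonempty and disjoint from $K$. By Theorem~\ref{t:muger} the RT
invariant has no signature correction, and it is given by
\begin{equation}\label{e:RT}
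 Z_{RT,Z(\C)}(M,K)=\DD^{-2(1+|L|)}F(L_\Omega\cup K).
\end{equation}
Here $|L|$ is the number of components of $L$, and each of them is colored by
the formal sum $\Omega=\sum_{Z\in\Irr(Z(\C))}d_Z Z$.

The state sum is computed from a \emph{polytope decomposition} of $M$, that is,
a presentation of $M$ as a finite set of polyhedra with faces identified in
pairs. Two faces of the same polyhedron may be identified; see \cite{Kir} for
the PL details. Each component of $K$ is thickened to a \emph{tube}, whose
interior must consist of a meridian disk and one 3-cell. A coloring $c$ assigns
simple objects to the oriented edges, with dual objects for opposite
orientations. It labels the edges of the dual graph $\Ga_P$ on the boundary of
each 3-cell $P$, which we view from outside $P$. The two vertices dual to the
same face are labelled $\ph,\ph^*$. If $P$ is a tube of color $Y$, then $\Ga_P$
has an additional strand colored by $Y$. It joins the two copies of the meridian
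disk, follows the framing longitude, and passes under the edges it meets. If the
decomposition has $v$ vertices, then
\begin{equation}\label{e:TV}
 Z_{TV,\C}(M,K)=\DD^{-2v}\sum_{c}\ \prod_{\text{edges }e}d_{c(e)}\
 \prod_{P}\langle\Ga_P\rangle .
\end{equation}
This number does not depend on the decomposition \cite[\S8]{KB}. We take nothing
else from the TV theory.

We will only need the \emph{standard tube}, whose boundary torus has one vertex,
one face, and two edges: a meridian and the framing longitude. Let these edges
be colored by $i$ and $k$. The dual graph has a vertex $\psi^*$ for the face and
vertices $\theta\in\Hom_\C(i,Y)$, $\theta^*\in\Hom_\C(Y,i)$ for the disk. Two
edges $i$ join $\psi^*$ to $\theta$ and $\theta^*$, and a loop $k$ at $\psi^*$
passes once over $Y$. Its value is thus
\begin{equation}\label{e:tube}
 \tr(\psi^*\circ t),\qquad
 t=t(k,\theta)=(\id_k\otimes\theta^*)\,\sigma_{Y,k}\,(\theta\otimes\id_k)
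 \colon\ ik\to ki .
\end{equation}

\section{Induced Objects}

For $V\in\C$ and a morphism $f$ in $\C$, put
\[
 I(V)=\bigoplus_{j\in\Irr(\C)} j\,V j^*,\qquad
 I(f)=\bigoplus_j \id_j\otimes f\otimes\id_{j^*}.
\]
Let $\sigma_{I(V),W}\colon I(V)W\to W I(V)$ be the morphism whose component from
the summand $j$ to the summand $l$ is $d_l$ times the diagram in
Figure~\ref{f:gates}(a).

\begin{figure}[ht]
\centering
(a)\
\begin{tikzpicture}[dia]
\node[vx] (L) at (-0.8,0) {$\ph$};
\node[vx] (R) at (0.8,0) {$\ph^*$};
\draw[->] (0,-1.1) node[below]{$V$} -- (0,1.1) node[above]{$V$};
\draw[->] (-0.8,-1.1) node[below]{$j$} -- (L);
\draw[->] (L) -- (-0.8,1.1) node[above]{$l$};
\draw[<-] (0.8,-1.1) node[below]{$j$} -- (R);
\draw[<-] (R) -- (0.8,1.1) node[above]{$l$};
\draw[->] (L) to[out=180,in=-90] (-1.7,1.1);
\draw[->] (1.7,-1.1) to[out=90,in=0] (R);
\node[above] at (-1.7,1.1) {$W$};
\node[below] at (1.7,-1.1) {$W$};
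\end{tikzpicture}
\qquad\qquad (b)\
\begin{tikzpicture}[dia]
\node[vx] (L) at (-1.3,0) {$\ph$};
\node[vx] (R) at (1.3,0) {$\ph^*$};
\node[vx] (T) at (0,0) {$t$};
\draw[->] (0,-1.1) node[below]{$i$} -- (T);
\draw[->] (T) -- (0,1.1) node[above]{$i$};
\draw[->] (R) -- node[above]{$k$} (T);
\draw[->] (T) -- node[above]{$k$} (L);
\draw[->] (-1.3,-1.1) node[below]{$j$} -- (L);
\draw[->] (L) -- (-1.3,1.1) node[above]{$l$};
\draw[<-] (1.3,-1.1) node[below]{$j$} -- (R);
\draw[<-] (R) -- (1.3,1.1) node[above]{$l$};
\end{tikzpicture}
\caption{The graphs replacing a crossing and a coupon}\label{f:gates}
\end{figure}

\begin{lemma}\label{l:half}
$\sigma_{I(V)}$ is a half-braiding, and $I$ is a functor $\C\to Z(\C)$.
\end{lemma}
\begin{proof}
This is standard; the verification is in Section~\ref{s:appendix}.
\end{proof}

For $Y\in Z(\C)$, let $\eps_j\colon jYj^*\to Y$ be a cap colored by $j$ passing
over $Y$, and let $\eta_j\colon Y\to jYj^*$ be a cup colored by $j$ passing over
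$Y$. Put
\[
 \eps=\sum_j\eps_j\colon I(Y)\to Y,\qquad
 \eta=\sum_j d_j\eta_j\colon Y\to I(Y).
\]

\begin{lemma}\label{l:adj}
Let $Y\in Z(\C)$ and $V\in\C$.
\begin{enumerate}
\item $\eps$ and $\eta$ are morphisms in $Z(\C)$, and $\eps\eta=\DD^2\id_Y$.
\item For $\theta\colon i\to Y$ and $\theta^*\colon Y\to i$, the component
$j\to l$ of $I(\theta^*)\,\eta\eps\,I(\theta)$ is $d_l\sum_k d_k$ times the
diagram in Figure~\ref{f:gates}(b), with $t=t(k,\theta)$ as in \eqref{e:tube}.
\item $\Hom_{Z(\C)}(I(V),Y)\cong\Hom_\C(V,Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Sliding $\ph^*$ over $Y$ and applying \eqref{e:id} gives
\begin{equation}\label{e:fuse}
\sum_k d_k\
\begin{tikzpicture}[dia]
\draw[red] (0,-0.9) -- (0,0.9) node[above,black]{$Y$};
\node[vx] (L) at (-0.9,0) {$\ph$};
\node[vx] (R) at (0.9,0) {$\ph^*$};
\draw[ov] (-0.3,0) -- (0.3,0);
\draw (L) -- node[above,pos=0.8]{$k$} (R);
\draw (-0.9,-0.9) -- (L) -- (-0.9,0.9);
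\draw (0.9,-0.9) -- (R) -- (0.9,0.9);
\end{tikzpicture}
\quad=\quad
\begin{tikzpicture}[dia]
\draw[red] (0,-0.9) -- (0,0.9) node[above,black]{$Y$};
\draw[ov] (-0.7,-0.9) arc (180:0:0.7);
\draw[ov] (-0.7,0.9) arc (180:360:0.7);
\end{tikzpicture}
\end{equation}
for arbitrary colors on the two outer strands.

(1) In $(\id_W\otimes\eps)\sigma_{I(Y),W}$, the vertices $\ph,\ph^*$ are joined
by an edge $l$ which passes over $Y$ and is summed with weight $d_l$. By
\eqref{e:fuse} we may erase them and let the strands $j$ and $W$ pass over $Y$.
The result is $\sigma_{Y,W}(\eps\otimes\id_W)$. The same step, applied to the
edge $j$, turns $\sigma_{I(Y),W}(\eta\otimes\id_W)$ into
$(\id_W\otimes\eta)\sigma_{Y,W}$. Finally, $\eps_j\eta_j$ is a circle lying over
$Y$, so it equals $d_j\id_Y$.

(2) The component $j\to l$ of $\eta\eps$ is $d_l\eta_l\eps_j$. Read
\eqref{e:fuse} from right to left, and then attach $\theta$ and $\theta^*$ to
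the middle strand.

(3) For $g\in\Hom_{Z(\C)}(I(V),Y)$, let $g_j$ be its restriction to the summand
$j$. The map $g\mapsto g_\one$ is onto, since it sends $\eps I(f)$ to $f$. On
the summand $\one$, the half-braiding with $W=j^*$ is
$\coev\otimes\id\colon Vj^*\to j^*jVj^*$. Hence
\[
 (\id_{j^*}\otimes g_j)(\coev\otimes\id_{Vj^*})
 =\sigma_{Y,j^*}(g_\one\otimes\id_{j^*}).
\]
The left side is $g_j$ with one leg bent, so $g_\one$ determines every $g_j$.
\end{proof}

\begin{lemma}\label{l:colors}
The following changes to a component of a colored link do not affect $F$.
\begin{enumerate}
\item Replace the color $\Omega$ by $\sum_i d_i I(i)$.
\item Replace the color $Y$ by $I(i)$, insert one coupon
$I(\theta^*)\,\eta\eps\,I(\theta)$, and sum over $i$ and over dual bases
$\theta,\theta^*$ with weight $\DD^{-2}d_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma~\ref{l:adj}(3), a simple object $Z$ occurs in $I(i)$ with
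multiplicity $\dim\Hom_\C(i,Z)$, and $\sum_i d_i\dim\Hom_\C(i,Z)=d_Z$.

(2) The coupon is the composite of $\eps I(\theta)\colon I(i)\to Y$ and
$I(\theta^*)\eta\colon Y\to I(i)$, which are morphisms in $Z(\C)$. Slide the
second one around the component. The color becomes $Y$ and the coupon becomes
$\eps I(\theta\theta^*)\eta$. By \eqref{e:id}, the weighted sum of these coupons
is $\DD^{-2}\eps\eta=\id_Y$.
\end{proof}

\section{The Link Exterior}\label{s:exterior}

This section is purely topological. Orient $L$ and choose a blackboard-framed
diagram of $L\cup K$. After some second Reidemeister moves, we may assume that
the diagram is connected and that each component is the upper strand at some
crossing and the lower strand at some crossing. Mark one point, away from the
crossings, on each component of $K$. An \emph{underpass} is a short segment of
the lower strand at a crossing, or a short segment around a marked point.
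Removing the underpasses leaves disjoint intervals in the plane, which we call
\emph{arcs}. Every arc begins at exactly one underpass.

We construct a planar graph $\Ga$ by replacing each strand with three parallel
lines. At a crossing we insert Figure~\ref{f:gates}(a), where the lower strand
is vertical and $W$ consists of the three lines of the upper strand. At the
marked point of a component $s$ we insert Figure~\ref{f:gates}(b), and call its
central vertex $x_s$. Continue each edge from a leg of $\ph$ to the matching leg
of $\ph^*$, and straight through each $x_s$. The edges then form the following
closed curves:
\begin{itemize}
\item $\beta_a$, made of the two outer lines along an arc $a$;
\item $\lambda_s$, the middle line of a component $s$ of $L\cup K$;
\item $\mu_s$, made of the two edges labelled $k$, for a component $s$ of $K$.
\end{itemize}

\begin{lemma}\label{l:connected}
The graph $\Ga$ is connected.
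\end{lemma}
\begin{proof}
Given an underpass $p$, go back along its component to the last crossing at
which it was the upper strand. The three lines leave that crossing from a single
vertex, and the two outer ones lead from there to the two vertices $\ph,\ph^*$
of $p$. So these two vertices are connected in $\Ga$. The outer lines also join
the vertices of consecutive crossings and marked points of the diagram, which is
connected. Finally, each $x_s$ is adjacent to a vertex $\ph$, and every line
ends at vertices because each component is an upper strand somewhere.
\end{proof}

We will need the usual duality between handles and cells, in the following form.

\begin{lemma}\label{l:dual}
Let $H$ be an oriented ball with 1-handles attached. Let $E$ be obtained from
$H$ by attaching 2-handles along disjoint curves in $\partial H$, and then
3-handles. Let $G\subset\partial H\cap\partial E$ be a graph which cuts
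$\partial E$ into disks. Cut $H$ along the cocores of the 1-handles, and shrink
both copies of each cocore to vertices. Suppose that the curves and $G$ then
form a connected graph on the boundary sphere. Then $E$ has a polytope
decomposition with one 3-cell, having this graph as its dual graph. The interior
faces, edges and vertices correspond to the 1-, 2- and 3-handles, and on
$\partial E$ the decomposition is dual to $G$.
\end{lemma}
\begin{proof}
See Section~\ref{s:appendix}.
\end{proof}

\begin{lemma}\label{l:exterior}
The exterior $E$ of $K$ in $M$ has a polytope decomposition with one 3-cell,
whose dual graph is $\Ga$, such that:
\begin{enumerate}
\item there are $1+|L|+|K|$ vertices;
\item the edges are dual to the curves $\beta_a,\lambda_s,\mu_s$, and the
interior faces are dual to the pairs $\ph,\ph^*$;
\item the boundary torus of a component $s$ of $K$ has one vertex, one face dual
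to $x_s$, a meridian edge dual to $\lambda_s$, and a framing longitude edge dual
to $\mu_s$.
\end{enumerate}
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[dia,scale=0.75]
\foreach \s in {1,-1}{
 \draw[rounded corners=4pt]
   (-0.55,2*\s)--(-0.55,0.7*\s)--(0.55,0.7*\s)--(0.55,2*\s);
 \draw[fill=black!20] (-0.25,\s) rectangle (0.25,1.4*\s);
 \draw (0,1.4*\s)--(0,2*\s);
}
\draw[densely dashed,thin] (-0.25,-1)--(-0.25,1) (0.25,-1)--(0.25,1);
\foreach \y in {-0.3,0,0.3}{\draw (-1.4,\y)--(1.4,\y);}
\draw[line width=1.8pt,blue] (0,-1)--(0,1);
\node[left] at (-0.55,-1.5) {$\beta_a$};
\node[left] at (-0.55,1.5) {$\beta_{a'}$};
\node[above] at (1.2,0.3) {$\beta_b$};
\node[below] at (0,-2) {$\lambda_s$};
\end{tikzpicture}
\qquad
\begin{tikzpicture}[dia,scale=0.85]
\fill[black!20] (-2.2,0.4)--(-0.85,0.4)--(-0.85,0)--(-1,0)--(-1,-0.8)
 --(1,-0.8)--(1,0)--(0.85,0)--(0.85,0.4)--(2.2,0.4)--(2.2,0)--(1.4,0)
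 --(1.4,-1.35)--(-1.4,-1.35)--(-1.4,0)--(-2.2,0)--cycle;
\fill[black!20] (-0.17,0) rectangle (0.17,0.4);
\draw[blue,fill=blue!10] (-1,-0.8) rectangle (1,0);
\node at (0,-0.42) {$\Delta_p$};
\node at (0,-1.08) {$T_p$};
\draw (-2.2,0)--(-1.4,0)--(-1.4,-1.35)--(1.4,-1.35)--(1.4,0)--(2.2,0);
\node[below] at (0,-1.35) {$\lambda_s$};
\foreach \x in {-0.7,-0.3,0,0.3,0.7}{\fill (\x,0) circle (1.5pt);}
\end{tikzpicture}
\qquad
\begin{tikzpicture}[dia,scale=0.75]
\draw (0,-2)--(0,2);
\foreach \s in {1,-1}{
 \draw (0.65*\s,-2)--(0.65*\s,2);
 \foreach \y in {-0.3,0,0.3}{\draw (0.65*\s,\y)--(1.7*\s,\y);}
 \draw[blue,fill=blue!10] (0.65*\s,0) circle (0.42);
}
\node[left] at (-0.65,-1.5) {$\beta_a$};
\node[left] at (-0.65,1.5) {$\beta_{a'}$};
\node[above] at (1.5,0.3) {$\beta_b$};
\node[below] at (0,-2) {$\lambda_s$};
\end{tikzpicture}
\caption{An underpass $p$ from the arc $a$ to the arc $a'$, beneath the arc $b$:
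from above, from the side, and after cutting along
$\Delta_p$}\label{f:tunnel}
\end{figure}

\begin{proof}
Draw the diagram in the plane $z=0$ of $S^3=\mathbb R^3\cup\{\infty\}$, and let
$B$ be the ball $\{z\le0\}\cup\{\infty\}$. Place the link so that the arcs lie
just above the plane and the underpasses dip below it. We may take its tubular
neighborhood $N$ to be a union of boxes and tunnels, as in
Figure~\ref{f:tunnel}. There is a box $R_a\times[0,1]$ for each arc, where $R_a$
is a thin band around $a$. There is a U-shaped tunnel $T_p\subset B$ for each
underpass, whose two mouths lie inside the two adjacent bands.

Let $H$ be $B$ with the tunnels removed. We draw three kinds of curves on
$\partial H$. The curve $\beta_a$ runs around $R_a$, just outside it. The curve
$\lambda_s$ runs along the middle of the bands and the floors of the tunnels of
the component $s$. It stays directly beneath that component, so it is the
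framing longitude on $\partial N$. For $s$ in $K$, the curve $\mu_s$ encircles
the tunnel at the marked point. It is a meridian, and it meets $\lambda_s$ in
one point $x_s$.

Let $\Delta_p\subset H$ be the vertical disk between the ceiling of $T_p$ and
the plane. Cutting along these disks opens each tunnel into a trench and turns
$H$ into a ball. Thus $H$ is a ball with 1-handles whose cocores are the
$\Delta_p$. The two copies of $\Delta_p$ lie on the two sides of the trench, and
$\lambda_s$ runs between them. The circle $\partial\Delta_p$ meets, in order,
the curve $\beta$ of the incoming arc, the three lines of the upper strand (at a
crossing), the curve $\beta$ of the outgoing arc, and $\mu_s$ (at a marked
point). These are the legs of $\ph$ in Figure~\ref{f:gates}. Hence the cut
curves, seen from above, form the graph $\Ga$.

Next enlarge each $R_a$ slightly to a band $R_a'$, so that $\beta_a$ is the core
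of the annulus $R_a'\setminus R_a$. The part of $R_a'\times[0,2]$ outside the
box $R_a\times[0,1]$ is a thickened disk covering the box, that is, a 2-handle
attached to $H$ along $\beta_a$. What remains of the upper half-space, together
with $\infty$, is a ball. So the exterior of $L\cup K$ in $S^3$ consists of $H$,
these 2-handles, and one 3-handle. Surgery on a component $s$ of $L$ adds a
2-handle along $\lambda_s$ and one more 3-handle. This builds $E$ from $H$ with
$1+|L|$ three-handles.

Now apply Lemma~\ref{l:dual}, with $G$ the union of $\lambda_s\cup\mu_s$ over
the components of $K$; its hypothesis holds by Lemma~\ref{l:connected}. Each
boundary torus is cut by $G$ into one disk, and so contributes one vertex. The
edge dual to $\lambda_s$ is parallel to $\mu_s$, and vice versa, which gives (3).
\end{proof}

\section{Comparison of the Two Sums}

\begin{theorem}\label{t:main}
Let $M$ be a closed oriented 3-manifold, and let $K\subset M$ be a framed
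oriented link, possibly empty, colored by objects of $Z(\C)$. Then
\[
 Z_{TV,\C}(M,K)=Z_{RT,Z(\C)}(M,K).
\]
\end{theorem}
\begin{proof}
Both sides are multiplicative under disjoint union, so let $M$ be connected.
Choose $L$ and $\Ga$ as in Section~\ref{s:exterior}. We show that both sides are
equal to
\begin{equation}\label{e:common}
 \DD^{-2(1+|L|+|K|)}\sum_{i,j,k}\ \prod_{s\in L\cup K}d_{i_s}\prod_a d_{j_a}
 \prod_{s\in K}d_{k_s}\ \sum_\theta\langle\Ga\rangle .
\end{equation}
Here $\lambda_s,\beta_a,\mu_s$ are colored by the simple objects $i_s,j_a,k_s$,
and the vertex $x_s$ is labelled by $t(k_s,\theta_s)$. The last sum runs over
dual bases $\theta_s,\theta_s^*$, where $\theta_s\in\Hom_\C(i_s,Y_s)$ and $Y_s$
is the color of the component $s$ of $K$.

For the state sum, take the decomposition of Lemma~\ref{l:exterior} and glue a
standard tube to each boundary torus. This adds no vertices or edges, so the
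weights in \eqref{e:TV} are those in \eqref{e:common}. The vertex $x_s$ carries
a basis vector $\psi$, and by \eqref{e:tube} the tube contributes the factor
$\tr(\psi^*\circ t)$. Since $\sum_\psi\tr(\psi^*\circ t)\,\psi=t$, the effect of
the tube is to label $x_s$ by $t(k_s,\theta_s)$. This gives \eqref{e:common}.

For the RT invariant, apply Lemma~\ref{l:colors} to every component in
\eqref{e:RT}, placing the coupons at the marked points. This produces the power
of $\DD$, the weights $d_{i_s}$ and the sum over $\theta$. The component $s$ is
now colored by $I(i_s)$, which we expand as a direct sum of triple lines. The
half-braiding is natural in the upper strand, so the summand can change only at
an underpass. Thus we sum over one index $j_a$ for each arc. By the definition
of $\sigma_{I(V)}$, a crossing becomes Figure~\ref{f:gates}(a). This holds for
crossings of either sign, with $W$ the upper triple line or its dual. By
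Lemma~\ref{l:adj}(2), a coupon becomes Figure~\ref{f:gates}(b), summed over
$k_s$ with weight $d_{k_s}$. In both cases the underpass also contributes the
factor $d_{j_a}$, where $a$ is the arc that begins there. So each $d_{j_a}$
occurs exactly once, the diagram has become $\Ga$, and we again obtain
\eqref{e:common}.
\end{proof}

\begin{example}
Let $\C$ be the category of vector spaces graded by a finite group $A$, and let
$K$ be empty. Think of $j_a i_s j_a^{-1}\in A$ as the image of the meridian of
the arc $a$. A term of \eqref{e:common} is $1$ if $j=Wl$ at every crossing, and
$0$ otherwise. These equations imply the Wirtinger relations, and they can be
solved around a component exactly when its framing longitude maps to $1$. Each
homomorphism $\pi_1(M)\to A$ then arises from $|A|^{|L|}$ colorings, and
\eqref{e:common} equals $|\Hom(\pi_1(M),A)|/|A|$, as expected.
\end{example}

\begin{remark}
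To prove that \eqref{e:RT} equals \eqref{e:TV} we used only that $Z(\C)$ is a
semisimple ribbon category with the duality of $\C$. The rest of
Theorem~\ref{t:muger} serves to recognize \eqref{e:RT} as the RT invariant of a
modular category.
\end{remark}

\section{Appendix: Two Verifications}\label{s:appendix}

\subsection*{Proof of Lemma~\ref{l:half}}
Naturality in $W$ holds because morphisms can be moved from $\ph$ to $\ph^*$.
For $W=\one$ only $l=j$ contributes, with $\ph=\id_j$ and
$\ph^*=d_j^{-1}\id_j$, so $\sigma_{I(V),\one}=\id$.

For multiplicativity, fix simple objects $j,m$. Let $l$ run over $\Irr(\C)$, and
let $\ph$ and $\psi$ run over bases of $\Hom_\C(j,Wl)$ and $\Hom_\C(l,W'm)$. By
semisimplicity, the morphisms $(\id_W\otimes\psi)\ph$ form a basis of
$\Hom_\C(j,WW'm)$. The dual basis consists of the morphisms
$d_l\,\ph^*(\id_W\otimes\psi^*)$, because $\psi^*\psi=d_l^{-1}\id_l$ and all
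mixed composites vanish. Computing the component $j\to m$ of $\sigma_{I(V),WW'}$
in these bases gives two copies of Figure~\ref{f:gates}(a), one above the other,
summed over $l$ with weight $d_ld_m$. This is the component $j\to m$ of
$(\id_W\otimes\sigma_{I(V),W'})(\sigma_{I(V),W}\otimes\id_{W'})$.

Finally, $I(f)$ acts only on the middle line, so it commutes with the
half-braidings. \qed

\subsection*{Proof of Lemma~\ref{l:dual}}
A connected graph on a sphere has a dual cell decomposition, and this makes the
cut-open ball into a polyhedron. Identify the two faces dual to the two copies
of each cocore, in the way that reassembles $H$, and call the result $Q$. An
edge of $Q$ is dual to one of the attaching curves or to an edge of $G$. We must
show that $Q\cong E$.

Removing a small regular neighborhood of the 1-skeleton of $Q$ truncates the
polyhedron and shrinks its faces, and so leaves $H$. We put this neighborhood
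back in three steps. First, the edge dual to an attaching curve has that curve
as its link, so a neighborhood of its middle part is the corresponding 2-handle.
The boundary now consists of $\partial E$ and the attaching spheres of the
3-handles. Second, each of these spheres is the link of a vertex of $Q$, and
coning it off attaches the 3-handle. At this point we have built $E$. Third,
there remains one ball for each edge of $G$ and one for each disk of
$\partial E\setminus G$; these are neighborhoods of the boundary edges and
vertices of $Q$. Together they form a collar on $\partial E$ minus small disks
around the vertices of $G$, and adding it does not change the manifold. \qed

\begin{thebibliography}{TVi2}

\bibitem[Bal]{Bal} B.~Balsam, \emph{Turaev-Viro invariants as an extended TQFT
II}, arXiv:1010.1222.

\bibitem[BW]{BW} J.~Barrett and B.~Westbury, \emph{Invariants of
piecewise-linear 3-manifolds}, Trans. Amer. Math. Soc. \textbf{348} (1996),
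3997--4022.

\bibitem[BC]{BC} N.~Bridges and S.~X.~Cui, \emph{Invariants from involutory Hopf
algebras of 3-manifolds with embedded framed links}, arXiv:2509.07125.

\bibitem[BCG]{BCG} N.~Bridges, S.~Cui and N.~Geer, \emph{Chromatic spherical and
renormalized Reshetikhin-Turaev invariants for Drinfeld centers},
arXiv:2611.06708.

\bibitem[BV]{BV} A.~Brugui\`eres and A.~Virelizier, \emph{Categorical centers
and Reshetikhin-Turaev invariants}, arXiv:0812.2426.

\bibitem[CC]{CC} L.~Chang and S.~X.~Cui, \emph{On two invariants of three
manifolds from Hopf algebras}, arXiv:1710.09524.

\bibitem[ENO]{ENO} P.~Etingof, D.~Nikshych and V.~Ostrik, \emph{On fusion
categories}, Ann. of Math. \textbf{162} (2005), 581--642.

\bibitem[Kir]{Kir} A.~Kirillov, Jr., \emph{On piecewise linear cell
decompositions}, Algebr. Geom. Topol. \textbf{12} (2012), 95--108.

\bibitem[KB]{KB} A.~Kirillov, Jr. and B.~Balsam, \emph{Turaev-Viro invariants as
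an extended TQFT}, arXiv:1004.1533.

\bibitem[Mu]{Mu} M.~M\"uger, \emph{From subfactors to categories and topology
II. The quantum double of tensor categories and subfactors}, J. Pure Appl.
Algebra \textbf{180} (2003), 159--219.

\bibitem[Rei]{Rei} J.~Reina, \emph{Chromatic spherical invariant and Hennings
invariant of 3-dimensional manifolds}, arXiv:2507.06019.

\bibitem[RT]{RT} N.~Reshetikhin and V.~Turaev, \emph{Invariants of 3-manifolds
via link polynomials and quantum groups}, Invent. Math. \textbf{103} (1991),
547--597.

\bibitem[Rob]{Rob} J.~Roberts, \emph{Skein theory and Turaev-Viro invariants},
Topology \textbf{34} (1995), 771--787.

\bibitem[Tur]{Tur} V.~Turaev, \emph{Quantum invariants of knots and
3-manifolds}, de Gruyter, Berlin, 1994.

\bibitem[TVi1]{TVi1} V.~Turaev and A.~Virelizier, \emph{On two approaches to
3-dimensional TQFTs}, arXiv:1006.3501.

\bibitem[TVi2]{TVi2} V.~Turaev and A.~Virelizier, \emph{Monoidal categories and
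topological field theory}, Progress in Mathematics 322, Birkh\"auser, 2017.

\bibitem[TV]{TV} V.~Turaev and O.~Viro, \emph{State sum invariants of
3-manifolds and quantum $6j$-symbols}, Topology \textbf{31} (1992), 865--902.

\bibitem[Wal]{Wal} K.~Walker, \emph{A universal state sum}, arXiv:2104.02101.

\end{thebibliography}
\end{document}
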